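\documentclass[reqno]{amsart}

\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PB}{\mathbf{P}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\he}{\hookrightarrow_h}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Braid groups have infinite profinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

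\begin{abstract}
For every $n\geq 4$, we construct infinitely many pairwise non-isomorphic finitely generated subgroups of the braid group $\B_n$ whose inclusions induce isomorphisms of profinite completions. Hence the profinite genus of $\B_n$ is infinite, which answers a question of Nyberg-Brodda. The same holds for $\B_n$ modulo its center, and for all finite-index subgroups of either group. There are no proper subgroups of this kind when $n\leq 3$, and no finitely presented ones when $n=4$.
\end{abstract}

\maketitle

\noindent The \emph{genus} $\mathcal{C}(G)$ of a finitely generated residually finite group $G$ is the set of isomorphism classes of finitely generated residually finite groups whose profinite completion is isomorphic to $\widehat G$. The group is \emph{profinitely rigid} if there is only one such class. Nyberg-Brodda \cite{NB26} recently proved that the braid group $\B_n$ is not profinitely rigid when $n\geq 4$, settling a problem recorded in \cite{AHHW26}. His examples come from twisting the central extension $\B_n\to\B_n/\ZZ(\B_n)$. They give $|\mathcal{C}(\B_n)|\geq\varphi(n(n-1))/2$, and he asked whether $\mathcal{C}(\B_n)$ is infinite. In the other direction, irreducible spherical Artin groups are now known to be distinguished from one another by their finite quotients \cite{GHP26,HNRSV26}. We answer the question for every $n\geq 4$, and find the examples inside the braid group itself. Call $H\leq G$ a \emph{Grothendieck subgroup} if $H$ is finitely generated and the inclusion induces an isomorphism $\widehat H\to\widehat G$.

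\begin{theorem*}
For every $n\geq 4$, the braid group $\B_n$ has infinitely many pairwise non-isomorphic Grothendieck subgroups. In particular, $\mathcal{C}(\B_n)$ is infinite. The same is true of $\B_n/\ZZ(\B_n)$, and of every finite-index subgroup of either group.
\end{theorem*}

The range of $n$ in the first assertion is best possible. For $n\leq 3$ the group $\B_n$ is cyclic or virtually $F_2\times\Z$, hence subgroup separable, and so it has no proper Grothendieck subgroup. Our subgroups are not finitely presented. For $n=4$ this cannot be avoided: we show in Proposition~\ref{Prop:fp} that the only finitely presented Grothendieck subgroup of $\B_4$ is $\B_4$.

The first proper Grothendieck subgroups were found by Platonov \& Tavgen' \cite{PT86}. They are fibre products in a direct product of free groups, taken over a group with no finite quotients and trivial Schur multiplier. This idea was developed in \cite{BL00,BG04,BRS23,CHMV26}, and we borrow it too. It does not apply directly, since $\B_4$ does not even contain $F_2\times F_2$ \cite{Aki91}. We instead pull a fibre product back along a map whose kernel is a free group of infinite rank, and most of the work goes into making the pullback finitely generated.

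\section{}

\noindent We first collect notation and known results. If $H$ is a Grothendieck subgroup of $G$, then $G'\mapsto H\cap G'$ is an index-preserving bijection between the finite-index subgroups of $G$ and those of $H$, and $H\cap G'$ is a Grothendieck subgroup of $G'$. Conversely, if $G'$ is normal of finite index, $HG'=G$, and $H\cap G'$ is a Grothendieck subgroup of $G'$, then $H$ is a Grothendieck subgroup of $G$.

We write $[x,y]=xyx^{-1}y^{-1}$. A group is \emph{superperfect} if its first and second integral homology groups vanish. A homomorphism from a superperfect group lifts to any central extension of its target. The universal central extension of a finitely presented perfect group is finitely presented and superperfect. We will also use three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A subgroup of a perfect group which maps onto a central quotient is the whole group.
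\item\label{F2} A normal subgroup of a finite direct product of perfect groups which projects onto every factor is the whole product.
\item\label{F3} The fibre product of two epimorphisms from finitely generated groups onto a finitely presented group is finitely generated.
\end{enumerate}

For braid groups and mapping class groups we refer to \cite{FM12}. Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of $\B_n$, let $\PB_n$ be the pure braid group, and put $G_n=\B_n/\langle\Delta^2\rangle$, where the full twist $\Delta^2$ generates the center. Then $G_n$ is the group of those mapping classes of a sphere with marked points $1,\dots,n,\infty$ which fix $\infty$. Let $M_k$ denote the pure mapping class group of the sphere with $k$ marked points. The image of $\PB_n$ in $G_n$ is $M_{n+1}$, we have $\PB_n\cong M_{n+1}\times\langle\Delta^2\rangle$, and $M_4$ is free of rank two. The kernel of the map $M_{n+1}\to M_n$ which forgets $\infty$ is the point-pushing subgroup
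\[
\Pi_n\cong\pi_1(S^2\setminus\{1,\dots,n\},\infty).
\]
It is free of finite rank and normal in $G_n$, and conjugation gives the natural action of $G_n$ on it. A power of a Dehn twist inserts a power of its curve at each point where a loop crosses that curve. Hence, for each Dehn twist $T\in G_n$ and each $y\in\Pi_n$, there are conjugates $z_1,\dots,z_t\in\Pi_n$ of simple loops such that
\begin{equation}\label{Eq:twist}
T^kyT^{-k}=z_1^k\cdots z_t^k\,y\qquad\text{for all }k\in\Z.
\end{equation}
As a mapping class, each $z_i$ has the form $T_1T_2^{-1}$, where $T_1,T_2$ are commuting Dehn twists, possibly trivial \cite[\S4.2]{FM12}. Every Dehn twist in $G_4$ is conjugate to $\sigma_1^2$ or to $(\sigma_1\sigma_2)^3$, and the latter normally generates $\Pi_4$.

Let $I$ be the set of four-element subsets of $\{1,\dots,n\}$. For $g\in\B_n$ and $S\in I$, let $g_S\in\B_4$ be the braid formed by the strands starting in $S$. If these strands end in $Sg$, then
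\begin{equation}\label{Eq:cocycle}
(gh)_S=g_S\,h_{Sg}.
\end{equation}
The map $g\mapsto g_S$ descends to a map $G_n\to G_4$. On $M_{n+1}$ it is a forgetful homomorphism, so it maps $\Pi_n$ onto $\Pi_4$ and takes each Dehn twist to a Dehn twist or to $1$. A pure braid is \emph{Brunnian} if deleting any one strand makes it trivial. For each $S\in I$, fix $b_S\in\B_n$ which carries $S$ to $\{1,2,3,4\}$ and has $(b_S)_S=1$. For $v\in\PB_4\leq\PB_n$, put $v^S=b_Svb_S^{-1}$. Then $(v^S)_S=v$, and if $v$ is Brunnian then $(v^S)_{S'}=1$ for all $S'\neq S$.

Finally, following \cite{DGO17}, we write $J\he(A,X)$ if $J$ is a subgroup of $A=\langle X\cup J\rangle$ and two conditions hold. The Cayley graph of $A$ over $X\sqcup J$ must be hyperbolic. Also, for each $k$, only finitely many elements of $J$ may be joined to $1$ by an \emph{admissible} path of length at most $k$, that is, a path using no $J$-labelled edge with endpoints in $J$. We write $J\he A$ if this holds for some $X$. This relation is transitive \cite[Proposition~4.35]{DGO17}. We need Hull's small cancellation theorem in the following form.

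\begin{proposition}[Hull, 2016]\label{Prop:Hull}
Let $\Gamma$ be a non-elementary hyperbolic group with no non-trivial finite normal subgroup, and suppose that $\Gamma\he A$ with $A$ finitely presented. For every finite subset of $A$, there is a finitely presented quotient of $A$ into which this subset injects and onto which $\Gamma$ maps.
\end{proposition}

To extract this from the literature, choose $g\in\Gamma$ of infinite order with $\langle g\rangle\he\Gamma$ \cite[Theorem~6.14]{DGO17}, so that $\langle g\rangle\he A$. By \cite[Theorems~1.4 and~1.1]{Osi16}, the group $A$ acts acylindrically on a hyperbolic Cayley graph with $g$ loxodromic, and the action of $\Gamma$ is non-elementary. A finite subgroup normalized by $\Gamma$ centralizes a non-trivial power of $g$, so it is trivial, as $\langle g\rangle$ is almost malnormal \cite[Proposition~4.33]{DGO17}. Thus $\Gamma$ is \emph{suitable} in the sense of \cite{Hul16}. By \cite[Theorem~1.5]{Hul16} there is a quotient of $A$, injective on the given subset, in which each of finitely many generators of $A$ equals an element of $\Gamma$. Imposing only these equalities gives the proposition.

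\section{}

\noindent\textit{Proof of Theorem.} The construction uses two lemmas about four-strand braids, whose proofs we postpone to Section~3. Homomorphisms defined on $G_4$ will also be regarded as homomorphisms on $\B_4$.

\begin{lemma}\label{Lem:gamma}
There are a perfect, non-elementary hyperbolic group $\Gamma$ with no non-trivial finite normal subgroup, and a homomorphism $\gamma\colon G_4\to\tG$ to its universal central extension, such that $\gamma(\Pi_4)=\tG$ and $\gamma(T^{120})=1$ for every Dehn twist $T$.
\end{lemma}

We fix $\Gamma$ and $\gamma$ from now on.

\begin{lemma}\label{Lem:Q}
For every finite subset $U\subset\tG$, there are a finitely presented superperfect group $Q$ and epimorphisms $p\colon\tG\to Q$ and $r\colon G_4\to Q$, with $r(\Pi_4)=1$, such that the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For every $k\geq1$, the element $r(\sigma_1^k)$ normally generates $Q$. In particular, $Q$ has no non-trivial finite quotient.
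\item For every $u\in U$ we have $p(u)=r(v)$ for some Brunnian braid $v\in\PB_4$ which is a product of at most $6400$ powers of $\sigma_1^{240}$, $\sigma_2^{240}$ and $\sigma_3^{240}$.
\item The kernel of $p$ is not central, but it contains no non-central element of $U$.
\end{enumerate}
\end{lemma}

The point of (b) is that the number of powers does not depend on $U$.

Fix $n\geq4$, and abbreviate $G=G_n$, $M=M_{n+1}$ and $\Pi=\Pi_n$. For each finite generating set $U$ of $\tG$, choose $Q,p,r$ as in Lemma~\ref{Lem:Q}, put $q=p\circ\gamma$, and define
\[
H=H(U)=\{\,g\in G : q(g_S)=r(g_S)\text{ for all }S\in I\,\}.
\]
This is a subgroup of $G$ by \eqref{Eq:cocycle}. We will prove three things about it.

\begin{lemma}\label{Lem:fg}
There is a finite generating set $U_0$ of $\tG$ such that $H(U)$ is finitely generated whenever $U\supseteq U_0$.
\end{lemma}

\begin{lemma}\label{Lem:same}
The inclusion $H(U)\to G$ induces an isomorphism of profinite completions.
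\end{lemma}

\begin{lemma}\label{Lem:distinct}
Let $U_0\subset U_1\subset\cdots$ be finite sets with union $\tG$, and let $G'\leq G$ have finite index. Then only finitely many of the groups $H(U_k)\cap G'$ lie in any one isomorphism class.
\end{lemma}

These lemmas give the Theorem for $G$ and its finite-index subgroups. To pass to $\B_n$, let $\widetilde H_k$ be the preimage of $H(U_k)$. Then $\widetilde H_k\PB_n=\B_n$, and $\widetilde H_k\cap\PB_n\cong(H(U_k)\cap M)\times\Z$ is a Grothendieck subgroup of $\PB_n\cong M\times\Z$. So $\widetilde H_k$ is a Grothendieck subgroup of $\B_n$. If $B'\leq\B_n$ has finite index and image $G'\leq G$, then $\widetilde H_k\cap B'$ is a Grothendieck subgroup of $B'$. The group $H(U_k)\cap G'$ has trivial center, being profinitely dense in the centerless residually finite group $G'$. It is therefore the quotient of $\widetilde H_k\cap B'$ by its center, and so the groups $\widetilde H_k\cap B'$ also fall into infinitely many isomorphism classes.

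Before proving the three lemmas we make some common preparations. Define homomorphisms
\[
\bg\colon M\to\tG^I,\qquad \bq,\br\colon M\to Q^I
\]
by $\bg(g)=(\gamma(g_S))_{S\in I}$, and likewise for $\bq$ and $\br$. Their kernels are normal in $G$ by \eqref{Eq:cocycle}, and $H\cap M$ is the equalizer of $\bq$ and $\br$. We claim that
\begin{equation}\label{Eq:onto}
\bg(\Pi)=\tG^I,\qquad \bq(\Pi)=Q^I,\qquad \br(\Pi)=1,\qquad \br(M)=Q^I.
\end{equation}
Let $K_i\leq\PB_4$ be the kernel of deleting the $i$th strand. Since $\gamma(\PB_4)=\tG$, the subgroup $\gamma(K_i)$ is normal in $\tG$. It contains a conjugate of $\gamma(\sigma_1^2)$, which normally generates $\gamma(\PB_4)$, so $\gamma(K_i)=\tG$. The subgroup $[[K_1,K_2],[K_3,K_4]]$ therefore maps onto $\tG$, and it consists of Brunnian braids $v$. The corresponding elements $v^S$ show that $\bg(M)=\tG^I$, and \ref{F2} gives $\bg(\Pi)=\tG^I$. The second and third equalities are now clear. The fourth follows by taking the elements $v^S$ with $v$ as in Lemma~\ref{Lem:Q}(b).

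Put
\[
L=\Pi\cap\ker\bg,\qquad N=\Pi\cap\ker\bq=\Pi\cap H.
\]
Both are normal in $G$, we have $L\leq N$, and $L$ does not depend on $U$. Since $\bg$ kills the $120$th power of every Dehn twist, the elements $z_i$ in \eqref{Eq:twist} satisfy
\begin{equation}\label{Eq:zi}
z_i^{120}\in L.
\end{equation}
Given $g\in G$, we can choose $x\in\Pi$ with $q(x_S)=r(g_S)q(g_S)^{-1}$ for all $S$, and then $xg\in H$. Thus $G=\Pi H$.

\medskip

We first prove Lemma~\ref{Lem:fg}. By \eqref{Eq:onto} we have $M/L\cong\tG^I\times M/\Pi$. Under this isomorphism, $(H\cap M)/L$ is the fibre product of the two epimorphisms onto $Q^I$ induced by $p$ and $\br$, so it is finitely generated by \ref{F3}. It is therefore enough to find a finitely generated subgroup of $H$ containing $L$. We think of elements of $L$ as loops in the Cayley graph of $\tG^I$, and look for elements of $H$ which translate loops much further than they deform them. This is similar in spirit to the finite generation criterion of Bieri, Neumann \& Strebel \cite{BNS87}.

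Let $Y$ consist of a basis of $\Pi$ and its inverses, and let $|\cdot|$ be word length in $\Pi$. Give $\tG^I=\Pi/L$ the induced word metric. Let $L_R$ be the set of elements of $L$ represented by a word in $Y$ all of whose prefixes map into the ball of radius $R$ about $1\in\tG^I$. The $L_R$ are subgroups with union $L$. Joining each vertex of a loop to $1$ by a geodesic shows that $L_R$ is generated by its elements of length at most $2R+1$. Put
\[
L_{j,R}=\langle\, wL_Rw^{-1} : w\in\Pi,\ |w|\leq j\,\rangle .
\]
The group $\tG$ is automatic, being a finitely generated central extension of a hyperbolic group \cite{NR97}, and hence so is $\tG^I$. It therefore has a linear isodiametric function: a loop is filled by the fellow-travelling combing paths to its vertices, and these have linearly bounded length \cite[\S2.3]{ECH92}. In other words, there are integers $\kappa,R_0\geq1$ such that every $l\in L$ lies in $L_{\kappa|l|,R_0}$. Consequently
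\begin{equation}\label{Eq:fill}
L_R\leq L_{3\kappa R,\,R_0}\qquad(R\geq1).
\end{equation}

Say that $v\in\ker\bg$ has \emph{cost at most $c$} if $l_y:=v^{-1}yvy^{-1}$ lies in $L_c$ for every $y\in Y$. For a word $w=y_1\cdots y_j$ we then have $v^{-1}wv=l_{y_1}y_1\cdots l_{y_j}y_j$. This shows both that $v^{-1}L_Rv\leq L_{R+c}$ and that $v^{-1}wv\in L_{j,c}\,w$. Hence
\begin{equation}\label{Eq:cost}
v^{-1}L_{j,R}\,v\leq L_{j,R+c}.
\end{equation}
If $v'$ has cost at most $c'$, then $vv'$ has cost at most $c+c'$, because
\[
(vv')^{-1}y(vv')y^{-1}=v'^{-1}l_yv'\cdot v'^{-1}yv'y^{-1}.
\]
By \eqref{Eq:twist} and \eqref{Eq:zi}, for each Dehn twist $T$ the cost of $T^{120k}$ is bounded \emph{independently of $k$}: it suffices to take $c$ so large that $L_c$ contains the finitely many elements $z_i^{120}$ arising from the letters $y\in Y$. Let $c_0\geq1$ be such a bound for all of the twists $(\sigma_i^2)^S$, where $1\leq i\leq3$ and $S\in I$. Set
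\[
c=6400\,|I|\,c_0,\qquad \ell=6\kappa c,\qquad U_0=\{\gamma(x_S): x\in\Pi,\ |x|\leq\ell,\ S\in I\}.
\]
None of these depends on $U$, and $U_0$ generates $\tG$.

Suppose that $U\supseteq U_0$, and let $x\in\Pi$ with $|x|\leq\ell$. For each $S$, Lemma~\ref{Lem:Q}(b) gives a Brunnian braid $v(S)$ with $r(v(S))=q(x_S)$. The product $v_x=\prod_S v(S)^S$ lies in $\ker\bg$, has cost at most $c$, and satisfies $\br(v_x)=\bq(x)$. Hence $h_x:=xv_x$ lies in $H$. Let $H_0$ be the subgroup generated by these finitely many elements $h_x$.

If $|w|\leq j+\ell$, write $w=xw'$ with $|x|\leq\ell$ and $|w'|\leq j$. By \eqref{Eq:cost},
\[
h_x^{-1}\,(wL_Rw^{-1})\,h_x=v_x^{-1}\,(w'L_Rw'^{-1})\,v_x\leq L_{j,R+c}.
\]
Thus $L_{j+\ell,R}\leq\langle H_0,L_{j,R+c}\rangle$ for all $j$ and $R$. Starting from \eqref{Eq:fill} and applying this $k=\lceil R/(2c)\rceil$ times, we obtain
\[
L_R\leq L_{k\ell,\,R_0}\leq\langle H_0,\,L_{R_0+kc}\rangle .
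\]
If $R>R_1:=2(R_0+c)$, then $R_0+kc\leq R_0+c+R/2<R$. By induction on $R$, all of $L$ lies in the finitely generated subgroup $\langle H_0,L_{R_1}\rangle$ of $H$. This proves Lemma~\ref{Lem:fg}.

\medskip

Next we prove Lemma~\ref{Lem:same}. Since $\Pi/N\cong Q^I$ has no non-trivial finite quotient, $N$ and $\Pi$ have the same image in every finite quotient of $G$. As $G=\Pi H$, the map $\widehat H\to\widehat G$ is surjective. For injectivity, we show that every homomorphism $\phi$ from $H$ to a finite group extends to $G$.

Let $e$ be the order of the finite group, and put $N_1=N\cap\ker\phi$. Then $N_1$ contains the subgroup $N^e$ generated by all $e$th powers in $N$, which is normal in $G$. Let $D$ be the normal subgroup of $G$ generated by the elements $T^{120e}$, where $T$ runs over all Dehn twists. By \eqref{Eq:twist} and \eqref{Eq:zi}, the group $D$ acts trivially on $\Pi/N^e$, so it normalizes $N_1$. We have $\bq(D)=1$. On the other hand, the projection of $\br(D)$ to each factor of $Q^I$ is a normal subgroup containing $r(\sigma_1^{240e})$. So $\br(D)=Q^I$, by Lemma~\ref{Lem:Q}(a) and \ref{F2}. For each $x\in\Pi$ there is therefore some $d\in D$ with $xd\in H$. Both $d$ and $xd$ normalize $N_1$, and so $x$ does. Thus $N_1$ is normal in $G=\Pi H$.

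The rest is the argument of Platonov \& Tavgen'. The centralizer of the finite normal subgroup $N/N_1$ in $\Pi/N_1$ has finite index, so it maps onto $Q^I$. It is a central extension of this superperfect group, and therefore splits. Hence
\[
\Pi/N_1=N/N_1\times\Pi^*/N_1,\qquad\text{where }\ \Pi^*/N_1\cong Q^I.
\]
The second factor is the intersection of the finite-index subgroups of $\Pi/N_1$, so $\Pi^*$ is normal in $G$. Now $G=\Pi^*H$ and $\Pi^*\cap H=N_1$, which gives $G/\Pi^*\cong H/N_1$. Since $\phi$ factors through $H/N_1$, it extends to $G$. This proves Lemma~\ref{Lem:same}.

\medskip

We turn to Lemma~\ref{Lem:distinct}. Write $H_k'=H(U_k)\cap G'$. If $G''$ is the intersection of the subgroups of index at most $n!$ in $G'$, then $H_k'\cap G''$ is the intersection of the subgroups of index at most $n!$ in $H_k'$. We may therefore replace $G'$ by $G''$ and assume that $G'\leq M$. Put $\Pi'=\Pi\cap G'$ and $N_k'=\Pi'\cap H_k'$, and let $Q_k$ and $p_k$ be the data attached to $U_k$. Since $Q_k^I$ has no proper finite-index subgroup, \eqref{Eq:onto} gives $\Pi'/N_k'\cong Q_k^I$ and $G'=\Pi'H_k'$.

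The forgetful maps $M_{j+1}\to M_j$ split and have finitely generated free kernels, so the corresponding short exact sequences stay exact on profinite completion. In particular, $\widehat{\Pi'}$ is the kernel of $\widehat{G'}\to\widehat{M_n}$, and $\widehat{\Pi'}\cap G'=\Pi'$. We establish two claims.

\smallskip
\emph{Claim 1. The orbit of $\widehat{\Pi'}$ under $\Aut(\widehat{G'})$ is finite.}
We use the fact that a non-trivial, topologically finitely generated, closed normal subgroup of a non-abelian free profinite group of finite rank is open \cite[\S8.6]{RZ10}. For $S\in I$, let $\cK_S$ be the kernel of the map $\widehat{G'}\to\widehat{M_4}$ which forgets every marked point outside $S$, including $\infty$. It is topologically generated by finitely many elements, say $d$, and $\widehat{G'}/\cK_S$ is a non-abelian free profinite group.

Let $\cK\neq\cK'$ lie in the orbit of $\cK_S$. Neither contains the other, as finitely generated profinite groups are Hopfian. So the image of $\cK'$ in $\widehat{G'}/\cK$ is open, and its index is less than $d$ by Schreier's formula. Hence no epimorphism $\widehat{G'}\to\Z/d\Z$ kills both $\cK$ and $\cK'$. Each member of the orbit is killed by some such epimorphism, and there are only finitely many of these. Thus the orbit of $\cK_S$ is finite.

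It now suffices to show that $\widehat{\Pi'}$ is the largest topologically finitely generated closed normal subgroup of $\widehat{G'}$ contained in $\bigcap_S\cK_S$. This is a consequence of the case $j=n$ of the following statement. If $\mathcal N\neq1$ is a topologically finitely generated closed normal subgroup of an open subgroup $\mathcal U\leq\widehat{M_j}$, where $j\geq4$, then $\mathcal N$ survives under some forgetful map to $\widehat{M_4}$. This is clear for $j=4$, and follows by induction if $\mathcal N$ survives in $\widehat{M_{j-1}}$. Otherwise, $\mathcal N$ is normal in the free profinite group $\mathcal U\cap\widehat{\Pi_{j-1}}$, and hence open in $\widehat{\Pi_{j-1}}$. It then has open image under any forgetful map to $\widehat{M_4}$ which retains the pushed point. Claim~1 follows.

\smallskip
\emph{Claim 2. The normalizer of $N_k'$ in $\widehat{\Pi'}$ is $\Pi'$.}
Let $\Phi\leq\SL_2(\Z)$ be the free group generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. It contains the principal congruence subgroup of level $4$. Identify $\Pi'$ with a finite-index subgroup of $\Phi$. Suppose that $\xi\in\widehat{\Pi'}$ normalizes $N_k'$, and let $\bar\xi$ be its image in $\SL_2(\widehat\Z)$. Then $X=\bar\xi$ solves the linear equations
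\[
Xa=(\xi a\xi^{-1})X\qquad(a\in N_k'),
\]
which have integer coefficients. The group $N_k'$ is dense in $\widehat{\Pi'}$, so it is a non-abelian free group and acts absolutely irreducibly on $\mathbb Q^2$. By Schur's lemma, the integer solutions are the multiples of a single matrix $g$. As $\widehat\Z$ is flat over $\Z$, we get $\bar\xi=tg$ with $t\in\widehat\Z$. Taking determinants shows that $t$ is a unit and $\det g=\pm1$. After changing signs we may assume that $t\equiv1\pmod4$. Then $g\equiv\bar\xi\pmod4$, and so $g\in\Phi$. The element $g^{-1}\xi\in\widehat\Phi$ centralizes $N_k'$, and hence the open subgroup $\widehat{\Pi'}$. It is therefore trivial, and $\xi\in\Phi\cap\widehat{\Pi'}=\Pi'$. Claim~2 follows.

\smallskip
Now suppose that infinitely many of the $H_k'$ are isomorphic. Isomorphisms between them extend to automorphisms of $\widehat{G'}$. By Claim~1 and the pigeonhole principle, there is an index $j$ such that, for infinitely many $k$, some $\theta_k\in\Aut(\widehat{G'})$ maps $H_j'$ onto $H_k'$ and preserves $\widehat{\Pi'}$. Then $\theta_k(N_j')=N_k'$. By Claim~2, the automorphism $\theta_k$ preserves $\Pi'$, so it maps $G'=\Pi'H_j'$ onto $\Pi'H_k'=G'$. But $\Out(G')$ is finite, as is the case for every finite-index subgroup of the mapping class group of a sphere with at least five marked points \cite{Kor99}. Hence the normal subgroup $N_j'$ has finite orbit under $\Aut(G')$, and infinitely many of the $N_k'$ are equal.

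By Lemma~\ref{Lem:Q}(c), the image of $\ker p_k$ in $\Gamma$ is a non-trivial normal subgroup, so it is infinite. Since $\bg(N_k')$ has finite index in $(\ker p_k)^I$, the common subgroup contains an element $x$ for which some $\gamma(x_S)$ is non-central. This element $\gamma(x_S)$ lies in $\ker p_k$ for infinitely many $k$, and in $U_k$ for all large $k$, contradicting Lemma~\ref{Lem:Q}(c). This proves Lemma~\ref{Lem:distinct}, and with it the Theorem, subject to Lemmas~\ref{Lem:gamma} and~\ref{Lem:Q}. \qed

\section{}

\noindent We now supply the two postponed proofs, beginning with Lemma~\ref{Lem:gamma}. Let $\mu$ be the mirror automorphism $\sigma_i\mapsto\sigma_i^{-1}$ of $G_4$, and let $D_5$ be the subgroup generated by the fifth powers of all Dehn twists. The group $M_5/D_5$ is the orbifold fundamental group of $\overline{\mathcal M}_{0,5}$ with weight $5$ along the boundary. This orbifold is the compact Deligne--Mostow ball quotient with parameters $(\frac25,\frac25,\frac25,\frac25,\frac25)$, see \cite{DM86} or \cite[\S6.2]{DeM22}. Thus $M_5/D_5$ is a cocompact lattice in $\PU(2,1)$. It follows that $(G_4\rtimes\langle\mu\rangle)/D_5$ is a non-elementary hyperbolic group. Let $\Gamma_0$ be its quotient by its maximal finite normal subgroup.

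The five point-pushing subgroups of $M_5$ are normal, they generate $M_5$, and they are permuted transitively by automorphisms preserving $D_5$. So each has infinite image in $M_5/D_5$. Infinite normal subgroups of $\Gamma_0$ are non-elementary. This applies to the image of $\Pi_4$, and therefore also to the image $\Sigma$ of $[\Pi_4,\Pi_4]$. The unique maximal finite subgroup of $\Gamma_0$ normalized by $\Sigma$ is normal in $\Gamma_0$, hence trivial.

Put $\alpha=\sigma_1\sigma_2\sigma_3$ and $\beta=\sigma_1\alpha$, so that $\alpha^4=\beta^3=\Delta^2$ in $\B_4$. The images of $\langle\alpha\rangle$, $\langle\beta\rangle$ and $\langle\sigma_1,\sigma_3\rangle$ in $\Gamma_0$ are finite. Embed each of them in a finite superperfect group, such as $\SL_k(\F_2)$ with $k$ large, and amalgamate these three groups with $\Gamma_0$. The result $\Gamma_1$ is hyperbolic. A finite subgroup of $\Gamma_1$ normalized by $\Sigma$ centralizes an infinite subgroup of $\Gamma_0$. That infinite subgroup fixes only one vertex of the Bass--Serre tree, so the finite subgroup lies in $\Gamma_0$ and is trivial.

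Olshanskii \cite[Theorems~1 and~2]{Ols93} proved that a non-elementary subgroup of a hyperbolic group which normalizes no non-trivial finite subgroup maps onto some non-elementary hyperbolic quotient of the group. Apply this to $\Sigma\leq\Gamma_1$, and let $\Gamma$ be the resulting quotient modulo its maximal finite normal subgroup. Since $[\Pi_4,\Pi_4]$ maps onto $\Gamma$, the group $\Gamma$ is perfect.

We next lift $G_4\to\Gamma$ to $\tG$. Let $C$ be the kernel of $\tG\to\Gamma$, which is the center of $\tG$. Lift the image of $\sigma_1$ arbitrarily. The images of $\sigma_2$ and $\sigma_3$ then have unique lifts satisfying the two braid relations. The homomorphisms from the three superperfect groups to $\Gamma$ lift to $\tG$. The third of them shows that our lifts of $\sigma_1$ and $\sigma_3$ commute, so we have a homomorphism $\B_4\to\tG$. Let $z\in C$ be the image of $\Delta^2$. The first two show that the images of $\alpha$ and $\beta$ in $\Gamma$ have lifts of order dividing $4$ and $3$. Hence $z$ is both a fourth power and a cube in $C$, and so $z=z_0^{12}$ for some $z_0\in C$. Since $\Delta^2$ has exponent sum $12$, multiplying each of the three lifts by $z_0^{-1}$ gives a homomorphism $\gamma\colon G_4\to\tG$. By \ref{F1}, we have $\gamma(\Pi_4)=\tG$.

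Let $\iota\in\tG$ lift the image of $\mu$. The homomorphisms $g\mapsto\iota\gamma(g)\iota^{-1}$ and $g\mapsto\gamma(\mu(g))$ differ by a homomorphism $G_4\to C$. As the abelianization of $G_4$ is $\Z/12\Z$, they agree on twelfth powers. If $T$ is $\sigma_1^2$ or $(\sigma_1\sigma_2)^3$, then $\gamma(T^{60})\in C$ and $\mu(T)=T^{-1}$. Therefore $\gamma(T^{60})=\gamma(T^{-60})$, which proves Lemma~\ref{Lem:gamma}.

\medskip

For Lemma~\ref{Lem:Q} we need two observations on hyperbolically embedded subgroups.

\begin{lemma}\label{Lem:he}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $J\he(A,X)$ and $E\leq A$ is a subgroup contained in $X$, then $J\he(A*_EW,\,X\cup W)$ for every group $W$ containing $E$.
\item Let $E_1,\dots,E_t$ be finitely generated subgroups of $A=J*K$ which meet every conjugate of $J$ trivially. Then $J\he(A,X)$ for some $X$ containing every $E_i$.
\end{enumerate}
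\end{lemma}

\begin{proof}
(i) The new Cayley graph consists of copies of the old one and of complete graphs on the cosets of $W$. These are glued along cosets of $E$, which have diameter at most $1$, in the pattern of the Bass--Serre tree. So the graph is hyperbolic. A path which leaves $A$ must return through the same coset of $E$, and the excursion can be replaced by one edge labelled by an element of $E$. This gives the condition on admissible paths.

(ii) In the Bass--Serre tree of $J*K$, the subtree spanned by the $E_i$-orbit of the vertex $K$ has finitely many $E_i$-orbits of edges. Its vertices of type $J$ have trivial stabilizer in $E_i$, so they have finite valence. Hence there is a finite symmetric set $J_0\subset J$, containing $1$, which contains all $J$-syllables of all elements of all the $E_i$. Let $X$ be the set of elements of $A$ whose $J$-syllables all lie in $J_0$.

The Cayley graph over $X\sqcup J$ is obtained by adding edges to the hyperbolic Cayley graph over $K\sqcup J$. The old geodesic between the ends of a new edge has diameter at most $1$ in the new graph, because $X$ is closed under taking subwords. By the criterion of Kapovich \& Rafi \cite[\S2]{KR14}, the new graph is hyperbolic. Let $\pi(g)$ be the first syllable of $g$ if this lies in $J$, and $1$ otherwise. If $\pi(g)\neq\pi(g')$, then $\pi(g)^{-1}\pi(g')$ is a syllable of $g^{-1}g'$, and it is the only syllable just when $g,g'\in J$. So $\pi$ changes by an element of $J_0$ along each edge of an admissible path. The elements of $J$ joined to $1$ by admissible paths of length at most $k$ thus lie in the finite set $J_0^k$.
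\end{proof}

We now prove Lemma~\ref{Lem:Q}. We may assume that $U$ contains a non-central element. We will build finitely presented groups $\Gamma\leq\Omega\leq\Omega'\leq\Omega''$, and $Q$ will be the universal central extension of a quotient of $\Omega''$. Relations need not survive in a central extension, but commutators have canonical lifts. So we begin by making each element of $U$ a product of four commutators, in a way which does survive.

\smallskip
\emph{The group $\Omega$.} Choose $k\geq1$ such that every $u\in U$ can be written as $\prod_{i=1}^k[x_i,y_i]$ in $\tG$. Let $K$ be free on $a_1,b_1,\dots,a_k,b_k$. Say that a commutator $[x,y]$ in $\tG*K$ has \emph{type $i$} if $x$ and $y$ map to $a_i^{\pm1}$ and $b_i^{\pm1}$ in the abelianization of $K$. Conjugation preserves type. Write $x_i=(x_ia_i)a_i^{-1}$ and $y_i=(y_ib_i)b_i^{-1}$, and use the identities
\[
[xx',y]=x[x',y]x^{-1}\cdot[x,y],\qquad [x,yy']=[x,y]\cdot y[x,y']y^{-1}.
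\]
This expresses $[x_i,y_i]$ as a product of four commutators of type $i$. Factors in a product may be reordered at the price of conjugating them. So in $\tG*K$ we have
\begin{equation}\label{Eq:four}
u=e_1e_2e_3e_4,\qquad e_j=\prod_{i=1}^k[x_{ij},y_{ij}],
\end{equation}
where $[x_{ij},y_{ij}]$ has type $i$.

For fixed $u$ and $j$, let $E_{u,j}\leq\Gamma*K$ be generated by the images of the $2k$ elements $x_{ij},y_{ij}$. Their images in $K$ generate a free group which maps onto $\Z^{2k}$, so they form a basis of it. Thus $E_{u,j}$ is free on the given generators and injects into $K$. In particular, it meets every conjugate of $\Gamma$ trivially.

Every finitely presented group embeds in a finitely presented acyclic group \cite{BDM83}. Let $W$ be such an acyclic group containing both the closed orientable surface group of genus $k+1$ and Thompson's group $V$. Recall that $V$ is simple and contains $\Z^2$ and all finite groups \cite{CFP96}. Embed $E_{u,j}$ in the surface group as the fundamental group of a subsurface of genus $k$ with boundary $e_j$. Then the image of $e_j$ in $W$ is a single commutator $[g_{u,j},h_{u,j}]$. Let $\Omega$ be obtained from $\Gamma*K$ by amalgamating a copy of $W$ along each $E_{u,j}$ in this way. It is finitely presented, and $\Gamma\he\Omega$ by Lemma~\ref{Lem:he}.

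\smallskip
\emph{The group $\Omega'$.} Let $\Lambda=\B_3/\ZZ(\B_3)=\langle s\mid s^2\rangle*\langle\rho\mid\rho^3\rangle$, where $\sigma_1=\rho^{-1}s$ and $\sigma_2^{-1}=\rho s$. Identifying $\sigma_3$ with $\sigma_1$ defines an epimorphism $G_4\to\Lambda$, which kills $\Pi_4$. Consider the elements $g_{u,j}$ and $h_{u,j}$, together with a finite generating set of $\Omega$. Choose non-trivial elements $\omega_1,\dots,\omega_t\in\Omega$ such that each of the elements considered has the form $\omega_a\omega_b^{-1}$. Choose distinct positive integers $d_{ai}$, for $1\leq a\leq t$ and $1\leq i\leq50$, and an integer $d\geq2\max d_{ai}$. Define words
\[
X_a(x,y)=\prod_{i=1}^{50}x^{\,d+d_{ai}}\,y^{-1}\,x^{\,d-d_{ai}}\,y^{-1}.
\]
Their exponent sums in $x$ and in $y$ do not depend on $a$. Put $m=240$ and, as in the classical small cancellation embedding theorems \cite[Chapter~V]{LS77}, let
\[
\Omega'=(\Omega*\Lambda)\,\big/\,\big\langle\!\big\langle\, X_a(\sigma_1^m,\sigma_2^m)\,\omega_a^{-1} : 1\leq a\leq t\,\big\rangle\!\big\rangle .
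\]

Over the free product $\Omega*\langle s\rangle*\langle\rho\rangle$, the relators are cyclically reduced and have more than $200md$ syllables. Ignoring the letters $s$, each consists of long runs of $\rho^{-1}$ alternating with runs of $m$ letters $\rho$, followed by one letter of $\Omega$. The lengths $m(d\pm d_{ai})$ of the long runs are all different and lie between $md/2$ and $3md/2$. So a long run, together with its neighbours on both sides, determines its position among the cyclic relators and their inverses. The interior of a piece contains no such configuration, and therefore has at most $3md+m+1$ letters other than $s$. Hence pieces have fewer than $8md$ syllables, and the symmetrized set of relators satisfies $C'(1/20)$. It follows that the free factors embed in $\Omega'$ \cite[\S V.9]{LS77}, and that $\Omega'$ is hyperbolic relative to $\Omega$ \cite{Pan99,Osi06a}. By the choice of the $\omega_a$, the map $\Lambda\to\Omega'$ is surjective.

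We claim that $\sigma_1$ has infinite order in $\Omega'$ and is not conjugate into $\Omega$. Otherwise, shortest representatives $w_i\in\Omega*\Lambda$ of its powers $\sigma_1^i$ have boundedly many syllables. For large $i$, the element $\sigma_1^iw_i^{-1}$ is then non-trivial in the free product but trivial in $\Omega'$. By Greendlinger's lemma \cite[Theorem~V.9.3]{LS77}, its normal form contains more than $17/20$ of a relator. This normal form consists of a prefix of $\sigma_1^i$, at most one further letter, and a suffix of $w_i^{-1}$. The prefix is a single run, so it contains less than $1/20$ of the relator. The suffix contains at most half of it, since $w_i$ is shortest. This is a contradiction.

\smallskip
\emph{The group $\Omega''$.} By the claim and \cite[Corollary~1.7]{Osi06b}, the element $\sigma_1$ lies in a virtually cyclic subgroup $E$ such that $\Omega'$ is hyperbolic relative to $\{\Omega,E\}$. Hence $\Omega\he(\Omega',X)$ with $X=E\cup\langle s\rangle\cup\langle\rho\rangle$, see \cite[\S4.3]{DGO17}. Let $\Omega''$ be obtained from $\Omega'$ by amalgamating three copies of $W$, along $\langle\sigma_1\rangle$, $\langle s\rangle$ and $\langle\rho\rangle$. Each of these is identified with a cyclic subgroup of $V\leq W$. Then $\Omega''$ is finitely presented, and $\Gamma\he\Omega\he\Omega''$ by Lemma~\ref{Lem:he}(i).

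\smallskip
\emph{The group $Q$.} By Proposition~\ref{Prop:Hull}, there is a finitely presented quotient $\overline Q$ of $\Omega''$ onto which $\Gamma$ maps, and in which the non-central elements of $U$ have non-trivial images. In particular, $\overline Q$ is perfect and non-trivial. Since $\Gamma\leq\Omega'$, the group $\Lambda$ also maps onto $\overline Q$. Let $Q$ be the universal central extension of $\overline Q$. The homomorphisms to $\overline Q$ from $\tG$ and from all the copies of $W$ lift to $Q$. Let $p$ be the first of these lifts. The others show that $s$ and $\rho$ have lifts of order dividing $2$ and $3$, so $\Lambda\to\overline Q$ lifts to $Q$ as well. Let $r$ be the composite $G_4\to\Lambda\to Q$. Then $r(\Pi_4)=1$, and $p$ and $r$ are surjective by \ref{F1}.

The element $\sigma_1$ normally generates $\Lambda$, and in $\Omega''$ it is an element of infinite order in a copy of the simple group $V$. So each of its non-trivial powers normally generates $\overline Q$, and (a) follows from \ref{F1}. This also shows that $V$ embeds in $\overline Q$. Hence $\overline Q$ is not hyperbolic, and some non-central $x\in\tG$ has trivial image in $\overline Q$. Since $\Gamma$ is centerless, some commutator $[x,y]$ is non-central, and it lies in $\ker p$. Together with the choice of $\overline Q$, this gives (c).

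It remains to check (b). Extend $p$ to $\tG*K$ by lifting the images of the $a_i$ and $b_i$. A commutator in $Q$ depends only on the images of its two entries in $\overline Q$. Fix $u\in U$ and $j$, and let $\lambda\colon W\to Q$ be the lift on the copy of $W$ attached along $E_{u,j}$. Then
\[
p(e_j)=\prod_{i}[p(x_{ij}),p(y_{ij})]=\prod_i[\lambda(x_{ij}),\lambda(y_{ij})]=[\lambda(g_{u,j}),\lambda(h_{u,j})].
\]
There are words $X$ and $X'$, each of the form $X_aX_b^{-1}$, whose values at $(\sigma_1^m,\sigma_2^m)$ in $\Omega'$ are $g_{u,j}$ and $h_{u,j}$. Since $r(\sigma_3)=r(\sigma_1)$, we obtain $p(e_j)=r(v_j)$, where
\[
v_j=\big[\,X(\sigma_1^m,\sigma_2^m),\ X'(\sigma_3^m,\sigma_2^m)\,\big]\in\PB_4 .
\]
The words $X$ and $X'$ have exponent sum zero in both letters. So deleting the first, second or third strand kills the first entry of this commutator, and deleting the fourth strand kills the second. Thus $v_j$ is Brunnian. Each $X_a$ is a product of $200$ powers, so $v_j$ is a product of $1600$ powers of the $\sigma_i^{m}$. By \eqref{Eq:four}, the braid $v=v_1v_2v_3v_4$ is as required in (b). This completes the proof of Lemma~\ref{Lem:Q}. \qed

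\section{}

\noindent The finitely many groups in \cite{NB26} are finitely presented, and it is natural to ask for the same in our Theorem. The next result shows that this is impossible for four strands. A similar contrast between finite generation and finite presentability occurs for certain direct products in the work of Bridson, Reid \& Spitler \cite{BRS23}.

\begin{proposition}\label{Prop:fp}
Let $H$ be a finitely presented Grothendieck subgroup of $\B_n$, where $n\geq4$, and let $S\in I$. Then $g\mapsto g_S$ maps $H\cap\PB_n$ onto $M_5$. If $n=4$, then $H=\B_4$.
\end{proposition}

\begin{proof}
Put $P=H\cap\PB_n$. The composite $\PB_n\to M_5\to M_4=:\Phi$ has finitely generated kernel $N$ and free image. Hence $\widehat N$ is the kernel of $\widehat{\PB_n}\to\widehat\Phi$. By M.~Hall's theorem \cite{Hal49}, a free group has no proper finitely generated subgroup which is profinitely dense. So $P$ maps onto $\Phi$, and $P=K\rtimes\Phi$, where $K=P\cap N$. Since $\widehat P=\widehat{\PB_n}$, the closure of $K$ is $\widehat N$. The $\F_2\Phi$-module $A=H_1(K;\F_2)$ is finitely presented, because $P$ is. If $N$ is generated by $d$ elements, then every finite quotient module of $A$ is a continuous quotient of $\widehat N$, and so has dimension at most $d$.

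We now use a linear version of Hall's argument. Let $a_1,\dots,a_t$ generate $A$, and let $A_R$ be the span of the elements $wa_i$ with $w\in\Phi$ of length at most $R$. Each basis element $x$ of $\Phi$ gives an isomorphism $A_R\cap x^{-1}A_R\to xA_R\cap A_R$. Extend it to an automorphism of the finite-dimensional space $A_R$. This makes $A_R$ into a $\Phi$-module in which words of length at most $R$ act on the $a_i$ as before. For large $R$ the defining relations of $A$ hold in $A_R$, so $A_R$ is a quotient of $A$ and $\dim A_R\leq d$. Thus $A$ is finite.

The image of $K$ in $\Pi_4$ is therefore a free group of finite rank. It is dense, since $N$ maps onto $\Pi_4$, and so it equals $\Pi_4$. Hence $P$ maps onto $M_5$. If $n=4$, this says that $P\langle\Delta^2\rangle=\PB_4$, so $P$ contains $[\PB_4,\PB_4]$. Density now gives $P=\PB_4$ and $H=\B_4$.
\end{proof}

In particular, none of the subgroups $\widetilde H_k\leq\B_n$ constructed in Section~2 is finitely presented, because $q$ and $r$ differ on $\Pi_4$. We do not know whether $\mathcal{C}(\B_n)$ contains infinitely many finitely presented groups for some $n$, nor whether it can be uncountable. Our method gives no information on the genus of $\B_3$.

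The Theorem applies to several other familiar groups. The group $G_4$ is isomorphic to the index-two subgroup $\Aut^+(F_2)$ of $\Aut(F_2)$ \cite{DFG82}. The Artin group of type $B_k$ has finite index in $\B_{k+1}$, and those of types $\widetilde A_k$ and $\widetilde C_k$ have finite index in $G_{k+2}$ \cite{CC05}. Thus $\Aut^+(F_2)$ has infinite genus, as do the Artin groups of type $B_k$ for $k\geq3$ and of types $\widetilde A_k$ and $\widetilde C_k$ for $k\geq2$. Finally, for $n\geq 4$ the Artin group of type $D_n$ is a semidirect product $F_{n-1}\rtimes\B_n$ \cite{CP05}. It has the Grothendieck subgroups $F_{n-1}\rtimes\widetilde H_k$, which are not finitely presented since they retract onto $\widetilde H_k$. So this Artin group is not profinitely rigid either, as was anticipated in \cite{NB26}.

\end{document}
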